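\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{{\underline s}}
\newcommand{\ut}{{\underline t}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title[Optimal Euler--Maruyama rates for L\'evy-driven non-linear SDEs]{Optimal Euler--Maruyama rates for one-dimensional L\'evy-driven non-linear SDEs with H\"older coefficients}
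\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{McKean--Vlasov SDEs; spectrally positive L\'evy processes; Euler--Maruyama scheme; lower error bounds}

\begin{document}

\begin{abstract}
We study the Euler--Maruyama scheme for the particle system of a scalar McKean--Vlasov equation driven by a Brownian motion and a spectrally positive L\'evy process. The diffusion coefficient is $\gamma$-H\"older, the jump coefficient is $\eta$-H\"older and monotone up to a linear function, and both may vanish. For $\alpha$-stable-like jumps, $\gamma\wedge\eta<1$, and a one-sided Lipschitz drift of H\"older exponent at least $1/3$, we prove that the exact worst-case order of convergence in $L^1$ is
\[
\min\Big\{\gamma-\frac12,\ \frac{1-(\alpha-1)(1-\eta)}2,\ \frac1{\alpha(1-\eta)}-1\Big\}.
\]
When this number is zero, the exact rate is $1/\log n$. For general L\'evy measures we improve the rate of Frikha and Li, assuming only first moments and no H\"older continuity of the drift. Our lower bounds also show that the Gy\"ongy--R\'asonyi rates $n^{-(\gamma-1/2)}$ and $1/\log n$ are attained by uniformly elliptic diffusions.
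\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the time discretization of the McKean--Vlasov equation
\begin{equation}\label{mv}
X_t=\xi+\int_0^t b(X_s,[X_s])\,ds+\int_0^t\sigma(X_s)\,dW_s+\int_0^t h(X_{s-})\,dZ_s,
\qquad Z_t=\int_0^t\!\!\int_0^\infty z\,\widetilde N(ds,dz).
\end{equation}
Here $[X_s]$ is the law of $X_s$, $W$ is a Brownian motion, $\widetilde N$ is a compensated Poisson measure with L\'evy measure $\nu$, and $\xi,W,\widetilde N$ are independent. The coefficients $\sigma$ and $h$ are H\"older continuous with exponents $\gamma$ and $\eta$. Up to linear functions, $h$ is non-decreasing and $b(\cdot,\mu)$ is non-increasing. Near the origin, $\nu$ is at most as singular as an $\alpha$-stable L\'evy measure. We write
\[
\theta=\alpha(1-\eta),\qquad \theta'=(\alpha-1)(1-\eta).
\]

Without jumps or interaction, pathwise uniqueness for $\gamma\ge1/2$ is due to Yamada and Watanabe \cite{YW}. Yan \cite{Yan} and Gy\"ongy and R\'asonyi \cite{GR} bounded the $L^1$ error of the scheme with $n$ steps by $Cn^{-(\gamma-1/2)}$. The latter paper also gives $C/\log n$ for $\gamma=1/2$, and allows a monotone $\rho$-H\"older drift at the cost of a term $n^{-\rho/2}$. Ngo and Taguchi \cite{NT} treated discontinuous one-sided Lipschitz drifts under uniform ellipticity. Better rates are known for power-type coefficients, see Mickel and Neuenkirch \cite{MN}. In the other direction, Hefter and Jentzen \cite{HJ} showed that the polynomial order can be arbitrarily small for Cox--Ingersoll--Ross processes, and Ellinger, M\"uller-Gronbach and Yaroslavtseva \cite{EMY} used Weierstrass-type drifts to prove sharp lower bounds for additive noise. We are not aware of an earlier lower bound that matches the dependence on $\gamma$ in \cite{Yan,GR}.

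For positive jumps, well-posedness was developed by Fu and Li \cite{FuLi} and by Li and Mytnik \cite{LM}, and Li and Taguchi \cite{LT} obtained a rate for the scheme. Related results include a positivity preserving scheme for the $\alpha$-CEV process \cite{LL} and stability estimates for symmetric stable noise \cite{NS}. The closest work is that of Frikha and Li \cite{FL}. They proved well-posedness and propagation of chaos for \eqref{mv}, and a discretization bound that improves on \cite{LT} and is the best we know for this class. For a $\rho$-H\"older drift and $\gamma>1/2$, and under conditions linking $\gamma$ and $\eta$ to the moments of $\nu$, their Theorem 2.10 gives the rate $n^{-(\rho\wedge\eta)/2}+n^{-p_{\rm FL}}$, where
\begin{equation}\label{pFL}
p_{\rm FL}=(\gamma\wedge\eta)\Big(1-\frac1{2\gamma}\Big)\quad\text{if }\theta\le2(1-\gamma),
\qquad p_{\rm FL}=\frac{\eta(1-\theta)}{2-\theta}\quad\text{otherwise.}
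\end{equation}

Our aim is to find the optimal exponent. Theorem \ref{thm:general} gives the order $\min\{\gamma-\frac12,\frac{1-\theta}2\}$ when $\gamma\wedge\eta<1$. It needs only first moments and no H\"older condition on $b$. For stable-like $\nu$ and $\rho\ge1/3$, Theorem \ref{thm:stable} raises the order to
\begin{equation}\label{pstar}
p_*=\min\Big\{\gamma-\frac12,\ \frac{1-\theta'}2,\ \frac{1-\theta}\theta\Big\},
\end{equation}
with the convention $1/0=\infty$. Theorem \ref{thm:lower} shows that each of the three terms is forced by an explicit equation. It also shows that the restriction on the drift cannot simply be dropped. The cases that we do not settle are listed in Section \ref{sec:opt}.

As in \cite{GR,LT,FL}, we apply It\^o's formula to a smoothed absolute value. The main change is that the smoothing width follows the local size of the coefficients. We cut time into random blocks on which the rescaled equation is non-degenerate. On each block we bound the occupation measure of the scheme by freezing the coefficients, as in the parametrix method. This allows us to exploit the bounded variation of $h$, much as density bounds are used for the drift in \cite{NT}.

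Section \ref{sec:main} contains the theorems and their proofs. Section \ref{sec:opt} draws the conclusions on optimality. Moment estimates, the Yamada--Watanabe inequality and the occupation estimate are proved in the Appendix.

\section{Assumptions and main results}\label{sec:main}

\subsection{The particle system and its discretization}
Let $(\xi^i,W^i,Z^i)_{i\le N}$ be independent copies of $(\xi,W,Z)$ on a filtered probability space satisfying the usual conditions. The particle system is
\begin{equation}\label{particles}
X^i_t=\xi^i+\int_0^tb(X^i_s,\mu_s)\,ds+\int_0^t\sigma(X^i_s)\,dW^i_s+\int_0^th(X^i_{s-})\,dZ^i_s,\qquad \mu_s=\frac1N\sum_j\delta_{X^j_s}.
\end{equation}
For $n\ge2$ put $\delta=1/n$, $t_k=k\delta$ and $\us=\delta\lfloor ns\rfloor$. The scheme starts from $Y^i_0=\xi^i$, has empirical measure $\pi_t=N^{-1}\sum_j\delta_{Y^j_t}$, and is given for $k\ge0$ and $t\in[t_k,t_{k+1}]$ by
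\[
Y^i_t=Y^i_{t_k}+b(Y^i_{t_k},\pi_{t_k})(t-t_k)+\sigma(Y^i_{t_k})(W^i_t-W^i_{t_k})+h(Y^i_{t_k})(Z^i_t-Z^i_{t_k}).
\]
A linear time change reduces any horizon to $1$, so we study
\[
e_n=\max_{i\le N}\sup_{t\le1}\E|X^i_t-Y^i_t|.
\]
We write $W_1$ for the Wasserstein distance and $M_1(\mu)=\int|x|\,\mu(dx)$.

\begin{Ass}\label{A}
There are $K\ge1$, $\alpha\in(1,2]$, $\gamma\in[1/2,1]$ and $\eta\in[1-1/\alpha,1]$ such that:
\begin{itemize}
\item[(i)] $\E|\xi|\le K$, $b$ is continuous, and $|b(x,\mu)|+|\sigma(x)|+|h(x)|\le K(1+|x|+M_1(\mu))$;
\item[(ii)] $x\mapsto Kx-b(x,\mu)$ is non-decreasing, and $|b(x,\mu)-b(x,\mu')|\le KW_1(\mu,\mu')$;
\item[(iii)] $|\sigma(x)-\sigma(y)|\le K|x-y|^\gamma$ and $|h(x)-h(y)|\le K|x-y|^\eta$;
\item[(iv)] $x\mapsto h(x)+Kx$ is non-decreasing;
\item[(v)] $\Psi(u):=\int_0^\infty(uz\wedge u^2z^2)\,\nu(dz)\le K(1+u^\alpha)$ for $u\ge0$.
\end{itemize}
\end{Ass}

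The conditions on the coefficients are the time-homogeneous form of \cite[Assumption 2.1]{FL}, with the endpoint $\theta=1$ allowed. If $\int(z\wedge z^2)\nu(dz)<\infty$, then (v) holds for $\alpha=2$. By \cite[Lemma 2.1]{LM}, it also holds for every $\alpha$ above the index $\alpha_\nu$ used in \cite{LM,FL}.

The system \eqref{particles} has a weak solution because its coefficients are continuous with linear growth (see Step 1 of the proof of \cite[Theorem 2.6]{FL}). Our estimates apply to any weak solution. By Theorem \ref{thm:general} such a solution is the limit of the schemes, so it is strong and pathwise unique.

The positive constants $C,c$ may change from line to line and never depend on $n$ or $N$. In the upper bounds they depend only on $K$ and the exponents. We write $\E_S$ and $\PP_S$ for conditioning on $\F_S$.

\subsection{The error on a block}
Fix a particle and drop its index. Put $\Delta=X-Y$ and $v_s(x)=Kx-b(x,\pi_\us)$. For $\eps>0$ and $f\in\{\sigma,h\}$, define
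\begin{gather*}
B_s=\int_{Y_\us}^{Y_s}\big(v_s(x)-v_s(Y_\us)\big)\,dx\ge0,\qquad
D^f_s(\eps)=|f(Y_s)-f(Y_\us)|+|f(X_s)-f(Y_s)|\1_{\{|\Delta_s|\le\eps\}},\\
Q_s(\eps)=\eps+\eps^{-1}\big(B_s+D^\sigma_s(\eps)^2\big)+\eps^{1-\alpha}D^h_s(\eps)^\alpha.
\end{gather*}
A \emph{width} is an adapted c\`adl\`ag process $(\eps_s)$ of finite variation, bounded below by a positive constant. Its \emph{cost} on an interval $[S,S')$ is
\[
\eps_S+\big(\text{positive variation of $\eps$ on }[S,S')\big)+\int_S^{S'}Q_s(\eps_s)\,ds.
\]
The next lemma is proved in Section \ref{app:YW}.

\begin{Lem}\label{lem:YW}
Let Assumption \ref{A} hold. If every particle has a width whose expected cost on $[0,1)$ is at most $A$, then $e_n\le C(n^{-1/2}+A)$.
\end{Lem}

We build widths block by block. Fix $p\in[0,1/2]$ such that
\begin{equation}\label{pcond}
(1+p)\theta\le1,\qquad(1+p)(1-\gamma)\le1/2;
\end{equation}
the value $p=0$ always qualifies. Put $\Lambda_t=1+|Y_t|+M_1(\pi_t)$. Let $S\le1$ be a stopping time with values in the grid, and let $m\in\{1,\dots,n\}$ be $\F_S$-measurable. We use the time unit $\tau=m/n$ and the space unit $r=\Lambda_S\tau^{1+p}$, and set
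\begin{gather*}
\tilde Y_t=\frac{Y_{S+\tau t}-Y_S}r,\qquad\tilde X_t=\frac{X_{S+\tau t}-Y_S}r,\qquad y_k=\tilde Y_{k/m},\\
\tilde\sigma(x)=\frac{\tau^{1/2}}r\sigma(Y_S+rx),\qquad\tilde h(x)=\frac{\tau^{1/\alpha}}rh(Y_S+rx),\qquad b_k(x)=\frac\tau rb(Y_S+rx,\pi_{S+k\delta}).
\end{gather*}
Given $\F_S$, the process $\tilde Y$ is the scheme with step $1/m$ and coefficients $b_k,\tilde\sigma,\tilde h$. It is driven by $\tilde W_t=\tau^{-1/2}(W_{S+\tau t}-W_S)$ and $\tilde Z_t=\tau^{-1/\alpha}(Z_{S+\tau t}-Z_S)$. By \eqref{pcond} and $\Lambda_S\ge1$, the functions $\tilde\sigma,\tilde h$ satisfy (iii) and (iv) with the same $K$. The L\'evy measure of $\tilde Z$ satisfies (v), since $\tau\Psi(\tau^{-1/\alpha}u)\le K(1+u^\alpha)$.

We call $m$ \emph{admissible} if
\[
|b_0(x)|+|\tilde\sigma(0)|+|\tilde h(0)|\le20K(1+|x|)\quad\text{for all }x.
\]
By (i), $m=n$ is admissible. The block ends at $S'=S+\kappa\delta$, where
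\[
\kappa=\min\big\{k\ge1:\ k=m,\ \text{or }|y_k|>1,\ \text{or }W_1(\pi_{S+k\delta},\pi_S)>r/\tau\big\}.
\]
For $k<\kappa$ we have $|y_k|\le1$ and $\|b_k-b_0\|_\infty\le K$. So, for admissible $m$, the coefficients of $\tilde Y$ are bounded by $C$ until time $\kappa/m$. Lemma \ref{lem:mom} gives
\begin{equation}\label{timereg}
\E_S\|b_l-b_k\|_\infty\le C\tau^{1/2-p}\sqrt{(l-k)/m}\le C\sqrt{(l-k)/m},\qquad0\le k\le l\le m.
\end{equation}

For $t\in[k/m,(k+1)/m)$ let $\zeta_t=\sup_{k/m\le u\le t}|\tilde Y_u-y_k|$. Given an $\F_S$-measurable $w\in[m^{-1/2},1]$, we use on the block the width
\[
\eps_{S+\tau t}=rw\,(1\vee\zeta_t).
\]
Let $\CC_S(w)$ be the conditional expectation, given $\F_S$, of its cost on $[S,S')$. Tildes on $\Delta,B,D,Q$ denote the same quantities for the rescaled processes, with $v_s(x)$ replaced by $\tau Kx-b_k(x)$.

\begin{Lem}\label{lem:block}
If $m$ is admissible, then $\E_S[S'-S]\ge c\tau$ and
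\begin{equation}\label{block}
\CC_S(w)\le Cr\Big\{w+\frac{\log(2m)}{wm}+\frac1{wm^\gamma}+I(w)+J(w)\Big\},
\end{equation}
where
\[
I(w)=\frac1w\E_S\int_0^{\kappa/m}|\tilde\Delta_t|^{2\gamma}\1_{\{|\tilde\Delta_t|\le w\}}dt\le w^{2\gamma-1},\qquad
J(w)=w^{1-\alpha}\E_S\int_0^{\kappa/m}\tilde D^h_t(w)^\alpha\1_{\{\zeta_t\le1\}}dt.
\]
\end{Lem}

\begin{proof}
\emph{Step 1: Length of the block.} Let $u\le1$. If $\kappa<um$, then either $\sup_{t\le u}|\tilde Y_{t\wedge(\kappa/m)}|>1$ or $\sup_{t\le u\tau}W_1(\pi_{S+t},\pi_S)>r/\tau$. By Lemmas \ref{lem:noise} and \ref{lem:mom}, $\PP_S(\kappa<um)\le C\sqrt u$. A small fixed $u$ gives the first claim.

\emph{Step 2: Large increments.} On a step $k<\kappa$ we have $\zeta_t\le\Xi_k$, where
\[
\Xi_k=C\Big(\frac1m+\sup_{u\le1/m}|\tilde W_{k/m+u}-\tilde W_{k/m}|+\sup_{u\le1/m}|\tilde Z_{k/m+u}-\tilde Z_{k/m}|\Big).
\]
Given $\F_S$, these variables have a common law and $\Xi_k$ is independent of $\F_{S+k\delta}$. Lemma \ref{lem:noise} and Jensen's inequality give
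\begin{equation}\label{Xi}
\E_S[\Xi_k\1_{\{\Xi_k>1\}}]\le C/m,\qquad\E_S[(\Xi_k\wedge1)^a]\le Cm^{-a/2}\quad(0\le a\le2).
\end{equation}
The initial value and the positive variation of $\eps$ add up to at most $rw(1+\sum_{k<m}\Xi_k\1_{\{\Xi_k>1\}})$, which has mean at most $Crw$. By scaling,
\[
\int_S^{S'}Q_s(\eps_s)\,ds\le r\int_0^{\kappa/m}\tilde Q_t\big(w(1\vee\zeta_t)\big)\,dt.
\]
If $\zeta_t>1$, then $\tilde B_t\le C\zeta_t^2$ and $\tilde D^f_t(w\zeta_t)\le C\zeta_t$, so the last integrand is at most $C\zeta_t/w$. These times contribute at most $Cr/(wm)$. On $\{\zeta_t\le1\}$, the $\sigma$-term contributes at most $Cr(w^{-1}m^{-\gamma}+I(w))$ by \eqref{Xi}, and the $h$-term contributes $rJ(w)$.

\emph{Step 3: The drift.} It remains to prove
\begin{equation}\label{breg}
\E_S\int_0^{\kappa/m}\tilde B_t\1_{\{\zeta_t\le1\}}dt\le\frac{C\log(2m)}m.
\end{equation}
We use a bisection argument of the kind behind sewing lemmas, see \cite{Le}. Let $\hat v_k$ equal $\tau Kx-b_k(x)$ on $[-2,2]$, extended continuously by constants. For $k<\kappa$ this function is non-decreasing and bounded by $C$. Hence
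\[
V_k(y)=\1_{\{k<\kappa\}}\int_{y_k}^y\big(\hat v_k(x)-\hat v_k(y_k)\big)dx
\]
is non-negative, convex and $C$-Lipschitz. Put $B_{k,l}=V_k(y_{l\wedge\kappa})$. For $k<j<l\le m$,
\[
B_{k,j}+B_{j,l}-B_{k,l}=\1_{\{j<\kappa\}}\Big\{\int_{y_j}^{y_{l\wedge\kappa}}(\hat v_j-\hat v_k)(x)\,dx+\big(\hat v_k(y_k)-\hat v_j(y_j)\big)(y_{l\wedge\kappa}-y_j)\Big\}.
\]
On $\{j<\kappa\}$ and given $\F_{S+j\delta}$, the increment $y_{l\wedge\kappa}-y_j$ has mean $O((l-j)/m)$ and first absolute moment $O(\sqrt{(l-j)/m})$. By \eqref{timereg}, the right-hand side therefore has mean at most $C(l-k)/m$. Bisect $\{0,\dots,m\}$ repeatedly. Each of the $\lceil\log_2m\rceil$ generations adds at most $C$, and $\E_SB_{0,m}\le C$. Thus $\sum_k\E_SB_{k,k+1}\le C\log(2m)$.

For $t$ in a step $k<\kappa$ we have $\tilde B_t\1_{\{\zeta_t\le1\}}\le V_k(\tilde Y_t)$ and $\E_{S+\tau t}\,y_{k+1}=\tilde Y_t+O(1/m)$. Jensen's inequality gives $\E_SV_k(\tilde Y_t)\le\E_SB_{k,k+1}+C/m$. Integrating in $t$ proves \eqref{breg}.
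\end{proof}

\begin{Lem}\label{lem:sum}
Suppose that, for every particle and every $S$ as above, one can choose an admissible $m$ and a $w$ with $\CC_S(w)\le A\Lambda_S\tau$, where $A$ is deterministic. Then $e_n\le C(n^{-1/2}+A)$.
\end{Lem}

\begin{proof}
Put $S_0=0$ and $S_{j+1}=S_j'$ as long as $S_j<1$, and concatenate the widths. The last block ends before time $2$. By Lemmas \ref{lem:block} and \ref{lem:mom}, the expected cost is at most
\[
CA\,\E\sum_{j:\,S_j<1}\Lambda_{S_j}(S_{j+1}-S_j)\le CA\,\E\sup_{t\le1}\Lambda_t\le CA.
\]
Now apply Lemma \ref{lem:YW}.
\end{proof}

\subsection{The rate for a general L\'evy measure}

\begin{Thm}\label{thm:general}
Under Assumption \ref{A},
\[
e_n\le C\min\Big\{n^{-(\gamma-1/2)}+n^{-(1-\theta)/2}+\frac{\log n}{\sqrt n},\ \frac1{\log n}\Big\}.
\]
\end{Thm}

\begin{Rem}
The exponent $\min\{\gamma-\frac12,\frac{1-\theta}2\}$ changes form at $\theta=2(1-\gamma)$, as $p_{\rm FL}$ does. Since $2\eta\le2-\theta$, it is never smaller than $p_{\rm FL}$. When positive, it is strictly larger as soon as $\eta<\gamma$ and $\alpha<2$. The term $n^{-\rho/2}$ of \cite{GR,LT,FL} is absent.
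\end{Rem}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $p=0$ and $m=n$, so that $\tau=1$ and $r=\Lambda_S$. By \eqref{Xi},
\[
J(w)\le Cw^{1-\alpha}\Big(n^{-\alpha\eta/2}+\E_S\int_0^{\kappa/m}|\tilde\Delta_t|^{\alpha\eta}\1_{\{|\tilde\Delta_t|\le w\}}dt\Big).
\]
For $w=n^{-1/2}$ this is at most $Cw^{1-\theta}$, and Lemmas \ref{lem:block} and \ref{lem:sum} give the first bound.

For the second, sum \eqref{block} over all $w=2^{-j}\in[n^{-1/2},1]$. We have $2\gamma\ge1$ and $\alpha\eta\ge\alpha-1$, and for $a>0$ the sum $\sum_w(|y|/w)^a\1_{\{|y|\le w\}}$ is bounded uniformly in $y$. Hence $\sum_w\CC_S(w)\le C\Lambda_S$. There are at least $\frac12\log_2n$ terms, so the smallest is at most $C\Lambda_S/\log n$. Apply Lemma \ref{lem:sum} with the minimizing $w$.
\end{proof}

\subsection{The rate for a stable-like L\'evy measure}
The following condition covers stable and tempered stable processes.

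\begin{Ass}\label{S}
We have $\alpha\in(1,2)$ and $\nu(dz)=g(z)z^{-1-\alpha}dz$, where $g$ is measurable and $K^{-1}\1_{(0,1/K]}\le g\le K$.
\end{Ass}

\begin{Thm}\label{thm:stable}
Let Assumptions \ref{A} and \ref{S} hold with $\gamma\wedge\eta<1$. Suppose that, for some $\rho\in(0,1]$,
\begin{equation}\label{bH}
|b(x,\mu)-b(y,\mu)|\le K(|x-y|^\rho+|x-y|).
\end{equation}
Then $e_n\le Cn^{-p}$, where $p=\min\{p_*,\rho/(1-\rho)\}$. In particular, $e_n\le Cn^{-p_*}$ if $\rho\ge1/3$.
\end{Thm}

\begin{proof}
We may assume $p>0$, so that $\gamma>1/2$ and $\theta<1$. The number $p$ satisfies $p<1/2$, \eqref{pcond} and $(1+p)(1-\rho)\le1$. The last inequality gives, for every $m$,
\begin{equation}\label{b0}
|b_0(x)-b_0(0)|\le K(|x|^\rho+|x|).
\end{equation}
Assumption \ref{S} holds for $\tilde Z$, with $g(z)$ replaced by $g(\tau^{1/\alpha}z)$.

\emph{Step 1: Choice of the block.} Let
\[
\Gamma_m=|b_0(0)|+|\tilde\sigma(0)|+|\tilde h(0)|
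=\Lambda_S^{-1}\big(\tau^{-p}|b(Y_S,\pi_S)|+\tau^{-1/2-p}|\sigma(Y_S)|+\tau^{1/\alpha-1-p}|h(Y_S)|\big).
\]
Then $\Gamma_n\le K$, and $m\Gamma_m$ is non-decreasing in $m$. Choose the smallest $m$ with $\Gamma_m\le16K$, and put $w=m^{-1/2}$. This $m$ is admissible by \eqref{b0}.

If $m>1$, then $\Gamma_m\ge\Gamma_{m-1}/2>8K$, which leaves two cases. If $|\tilde\sigma(0)|+|\tilde h(0)|\ge4K$, then $|\tilde\sigma|+|\tilde h|\ge1$ on $[-1,1]$. Otherwise $|b_0(0)|\ge4K$. Since $|b_k(y_k)-b_0(0)|\le3K$ for $k<\kappa$, the numbers $b_k(y_k)$ then have the sign of $b_0(0)$ and modulus at least $1$. In both cases Lemma \ref{lem:occ} shows that the measure $\m=m^{-1}\E_S\sum_{k<\kappa}\delta_{y_k}$ satisfies
\begin{equation}\label{occ}
\m([x-\ell,x+\ell])\le C\ell\qquad(x\in\R,\ \ell\ge w).
\end{equation}
For $m=1$ this is trivial, because $w=1$.

\emph{Step 2: The jump term.} By (iv), $\varrho=d\tilde h+2K\,dx$ is a positive measure and $|\tilde h(y)-\tilde h(x)|\le\varrho([x,y])$ for $x\le y$. By (iii), $\varrho([-3,3])\le C$. Put $\ell_k=w+(\Xi_k\wedge1)\le2$. For $t$ in a step $k<\kappa$ with $\zeta_t\le1$, the quantity $\tilde D^h_t(w)$ is bounded both by $C\ell_k^\eta$ and by $2\varrho([y_k-\ell_k,y_k+\ell_k])$. Hence
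\[
\tilde D^h_t(w)^\alpha\le C\ell_k^{\eta(\alpha-1)}\varrho([y_k-\ell_k,y_k+\ell_k]).
\]
Given $\F_S$, the variable $\ell_k$ has the law of $\ell_0$ and is independent of $(y_k,\1_{\{k<\kappa\}})$. Fubini's theorem, \eqref{occ} and \eqref{Xi} give
\[
J(w)\le Cw^{1-\alpha}\E_S\Big[\ell_0^{\eta(\alpha-1)}\int_{[-3,3]}\m([x-\ell_0,x+\ell_0])\,\varrho(dx)\Big]
\le Cw^{1-\alpha}\E_S\big[\ell_0^{1+\eta(\alpha-1)}\big]\le Cw^{1-\theta'}.
\]

\emph{Step 3: Conclusion.} Every term in the braces in \eqref{block} is now at most $Cm^{-p}$. So
\[
\CC_S(w)\le C\Lambda_S\tau^{1+p}(n\tau)^{-p}=Cn^{-p}\Lambda_S\tau,
\]
and Lemma \ref{lem:sum} applies.
\end{proof}

\subsection{Lower bounds}
The equations below have no interaction and do not depend on $n$. Put $a_n(q)=n^{-q}$ for $q>0$ and $a_n(0)=1/\log n$.

\begin{Thm}\label{thm:lower}
Let $\gamma\in[1/2,1)$. In parts {\rm(ii)--(iv)}, let Assumption \ref{S} hold and let $\eta\in[1-1/\alpha,1)$. The inequalities below hold for all large $n$.
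\begin{itemize}
\item[(i)] Let $\xi=0$, $b=h=0$ and $\sigma(x)=1+\frac{1-2^{-\gamma}}2\sum_{j\ge0}2^{-j\gamma}\cos(2^jx)$. Then $e_n\ge c\,a_n(\gamma-\frac12)$.
\item[(ii)] Let $\xi=0$, $b=0$ and $\sigma=1$. Let $h$ be the distribution function of the natural probability measure $\varrho$ on the symmetric Cantor set $E\subset[0,1]$ with ratio $2^{-1/\eta}$. Then $e_n\ge cn^{-(1-\theta')/2}$.
\item[(iii)] Let $b=\sigma=0$ and $h(x)=\sign(x)|x|^\eta$, and let $\xi=x_0$ be a sufficiently small positive constant. Then $e_n\ge c\,a_n(\frac{1-\theta}\theta)$.
\item[(iv)] In {\rm(iii)}, take instead $b(x)=(x^-)^\rho$ with $0<\rho<1-\theta$. Then $n^{(1-\theta)/\theta}e_n\to\infty$.
\end{itemize}
\end{Thm}

\begin{Rem}
All these coefficients satisfy Assumption \ref{A}. The Weierstrass function in (i) is $\gamma$-H\"older with values in $[1/2,3/2]$. In (ii), $cu^\eta\le\varrho([x-u,x+u])\le Cu^\eta$ for $x\in E$ and $u\le1$. In (i)--(iii), $\Delta$ is a martingale, so $e_n=\E|X_1-Y_1|$. The use of an everywhere rough elliptic coefficient to separate two nearby paths goes back to Barlow \cite{Ba}.
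\end{Rem}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Theorem \ref{thm:general}, $e_n\to0$ in all four cases.

\emph{Step 1: A convex test function.} Let $R\in(0,1/2]$ and $\vartheta\in(0,1]$. Put $\lambda=cR^{1-\vartheta}$ if $\vartheta<1$, and $\lambda=c/\log(1/R)$ if $\vartheta=1$. For a small $c$ depending only on $\vartheta$, there is an even convex $F\in C^2$ with
\[
F(0)=0,\qquad|F'|\le1,\qquad F''(y)=\lambda(R+|y|)^{\vartheta-2}\quad(|y|\le2).
\]
Write $\Sigma_s=\sigma(X_s)-\sigma(Y_\us)$, $H_s=h(X_s)-h(Y_\us)$, $d_s=R+|\Delta_s|$ and
\[
G_s=\tfrac12F''(\Delta_s)\Sigma_s^2+\int\big(F(\Delta_s+H_sz)-F(\Delta_s)-H_szF'(\Delta_s)\big)\nu(dz)\ge0.
\]
In It\^o's formula for $F(\Delta)$, the stochastic integrals of $F'(\Delta_-)$ are martingales by Lemmas \ref{lem:noise} and \ref{lem:mom}. Hence
\begin{equation}\label{ito}
\E\int_0^1G_s\,ds\le e_n+\E\int_0^1|b(X_s)-b(Y_\us)|\,ds.
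\end{equation}
Keeping only the jumps $z\le d_s/(K|H_s|)$, we find
\begin{equation}\label{Glow}
G_s\ge c\lambda\big(d_s^{\vartheta-2}\Sigma_s^2+d_s^{\vartheta-\alpha}|H_s|^\alpha\1_{\{|H_s|\ge d_s\}}\big)\qquad\text{if }d_s\le1.
\end{equation}

\emph{Step 2: Roughness in {\rm(i)} and {\rm(ii)}.} In Steps 2--4 we take $R=\sqrt\delta$ and
\[
(f,a,\vartheta,q)=(\sigma,\gamma,2-2\gamma,2)\ \text{ in (i)},\qquad(f,a,\vartheta,q)=(h,\eta,\theta',1+\eta)\ \text{ in (ii)}.
\]
In (i) we also set $E=\R$. We claim that for $x\in E$ and $0<|u|\le1$ there is $y$ with
\begin{equation}\label{rough}
|y-x|\le C|u|,\qquad|f(y)-f(y-u)|\ge c|u|^a.
\end{equation}
In (ii), take $y=x+u/2$. In (i), choose $j\ge0$ with $2^j|u|\in[1,2)$, and put $f_u=f-f(\cdot-u)$. Let $\psi$ be a Schwartz function whose Fourier transform equals $1$ at $1$ and vanishes outside $(1/2,2)$. Only one frequency contributes to the following integral, so
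\[
\Big|\int f_u(x-2^{-j}z)\psi(z)\,dz\Big|=\tfrac{1-2^{-\gamma}}4\,2^{-j\gamma}\,|1-e^{-i2^ju}|\ge c|u|^\gamma.
\]
Since $\|f_u\|_\infty\le C|u|^\gamma$, the region $|z|>L$ contributes at most half of this lower bound for a large constant $L$. This proves \eqref{rough}.

\emph{Step 3: A local lower bound.} We show that there is $d_*>0$ with the following property. If $S$ is a stopping time, then on the event where $S\le1/2$, $X_S\in E$ and $d:=d_S\le d_*$,
\begin{equation}\label{gain}
\E_S\int_S^{S+6d^2}G_s\,ds\ge c\lambda d^q.
\end{equation}
As $d^2\ge\delta$, the times $s\in[S+3d^2,S+6d^2]$ with $s-\us\ge\delta/2$ have measure at least $d^2$. Fix one of them. Let $S^+$ be the first grid time not before $S$, and put
\[
N_1=\sigma(X_S)(W_\us-W_{S^+}),\qquad N_2=\sigma(X_S)(W_s-W_\us).
\]
Given $\F_{S^+}$, these are independent centred Gaussian variables, with standard deviations comparable to $d$ and $R$ respectively. Moreover,
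\begin{equation}\label{freeze}
\E_S\big[|X_s-X_{S^+}-N_1-N_2|+|Y_\us-Y_{S^+}-N_1|+|\Delta_s-\Delta_{S^+}|\big]\le
\begin{cases}Cd^{1+\gamma}&\text{in (i)},\\ Cd^{2/\alpha}&\text{in (ii)}.\end{cases}
\end{equation}
In (i) this follows from It\^o's isometry, because $\E_S[|X_t-X_S|^2+|Y_\ut-X_S|^2]\le Cd^2$ for $t\in[S^+,s]$. In (ii) it follows from Lemma \ref{lem:noise}. Both bounds are $o(d)$.

Consider the following three events. Each has conditional probability at least $c$, given the variables involved in the preceding ones.
\begin{itemize}
\item[(a)] $|X_{S^+}-X_S|+|Y_{S^+}-Y_S|\le CR$. This follows from Lemma \ref{lem:noise} and Markov's inequality.
\item[(b)] $u:=\Delta_{S^+}+N_2$ has the sign of $\Delta_S$ (positive if $\Delta_S=0$), and $d\le|u|\le d+R$. On (a), this asks $N_2$ to lie in an interval of length $R$ within distance $CR$ of zero.
\item[(c)] $|X_{S^+}+N_1+N_2-y|\le c'd$, for some $y$ satisfying \eqref{rough} with $x=X_S$. This holds if $N_1$ lies in a certain interval of length $2c'd$ within distance $Cd$ of zero.
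\end{itemize}
Here $c'$ is a small constant. By H\"older continuity we can choose it so that $|f(y')-f(y'')|\ge cd^a$ whenever $|y'-y|\le2c'd$ and $|y''-(y-u)|\le2c'd$.

If $d_*$ is small, \eqref{freeze} shows that the intersection of (a), (b) and (c) keeps probability at least $c$ when we also require the three errors in \eqref{freeze} to be at most $c'd$. On that event, $|X_s-y|\le2c'd$ and $|Y_\us-(y-u)|\le2c'd$. Therefore
\[
|f(X_s)-f(Y_\us)|\ge cd^a,\qquad d_s\le Cd.
\]
For small $d_*$ we also have $Cd\le1\wedge cd^a$. Then \eqref{Glow} gives $G_s\ge c\lambda$ in (i), and $G_s\ge c\lambda d^{\theta'-\theta}=c\lambda d^{\eta-1}$ in (ii). Integrating in $s$ proves \eqref{gain}.

\emph{Step 4: Proof of {\rm(i)} and {\rm(ii)}.} We need a continuous non-decreasing process $A$ that starts at zero, does not depend on $n$, grows only when $X\in E$, and satisfies
\begin{equation}\label{clock}
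\E_S[A_{S+6d^2}-A_S]\le Cd^q,\qquad0<\E A_{1/2}<\infty,
\end{equation}
for $S$ and $d$ as in Step 3. In (i), take $A_t=t$.

In (ii), take $A_t=\int L^x_t\,\varrho(dx)$, where $L^x$ is the semimartingale local time of $X$. We use the Meyer--It\^o and occupation formulas, and the fact that $L^x$ grows only on $\{X=x\}$; see \cite[Section IV.7]{Pr}. Let $\Phi$ be a primitive of $h$, so that $\Phi$ is convex and $\Phi''=\varrho$. With $D=X_{S+6d^2}-X_S$, the Meyer--It\^o formula and Lemma \ref{lem:noise} give
\[
\tfrac12\E_S[A_{S+6d^2}-A_S]\le\E_S[\Phi(X_S+D)-\Phi(X_S)-h(X_S)D]\le C\E_S\big[|D|\wedge|D|^{1+\eta}\big]\le Cd^{1+\eta}.
\]
The same formula for $|\cdot-x|$ gives $\E L^x_t\le\E|X_t|\le C\sqrt t$ for $t\le1$. We use the occupation formula on $\{|X_s-x|\le\sqrt t\}$, and the trivial bound elsewhere, to get $\E\int_0^t|X_s-x|^{1-\alpha}ds\le Ct^{(3-\alpha)/2}$. The compensator of the jump correction for $|\cdot-x|$ has density at most $2\int(z-|X_s-x|)^+\nu(dz)\le C|X_s-x|^{1-\alpha}$. Hence
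\[
\E L^x_t\ge\E|X_t|-2|x|-Ct^{(3-\alpha)/2}\ge\sqrt{2t/\pi}-Ct^{1/\alpha}-2|x|-Ct^{(3-\alpha)/2}.
\]
As $\alpha<2$, this is positive for a small fixed $t$ and all $x$ near $0\in E$. This proves \eqref{clock}.

Assume also $6d_*^2\le1/2$. Put $S_0=0$ and $S_{j+1}=\inf\{t\ge S_j+6d_{S_j}^2:X_t\in E\}$. Since $E$ is closed, $X_{S_j}\in E$ whenever $S_j<\infty$. The intervals $[S_j,S_j+6d_{S_j}^2)$ are disjoint, and $A$ grows only on them. By Doob's inequality, the event $\Omega_n=\{\sup_{t\le1}d_t\le d_*\}$ has probability tending to $1$. By \eqref{clock}, \eqref{gain} and \eqref{ito}, for large $n$,
\[
c\le\E[A_{1/2}\1_{\Omega_n}]\le C\,\E\sum_jd_{S_j}^q\1_{\{S_j\le1/2,\ d_{S_j}\le d_*\}}\le\frac C\lambda\E\int_0^1G_s\,ds\le\frac{Ce_n}\lambda.
\]
The values of $\lambda$ give (i) and (ii).

\emph{Step 5: Proof of {\rm(iii)}.} This step also prepares (iv). In both cases $X$ has no negative jump while it is positive, and $X$ stopped at zero is again a solution. By uniqueness, $X$ is a non-negative martingale absorbed at zero. In particular $b(X)=0$ and
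\begin{equation}\label{kick}
\E\int_0^1b(Y_\us)\,ds=\E Y_1-\E X_1\le e_n,
\end{equation}
so the right-hand side of \eqref{ito} is at most $2e_n$.

The generator of $X$, applied to the concave function $x^{\theta/2}$, is non-positive on $(0,\infty)$. On $(0,1]$, the jumps $z\le x^{1-\eta}/K$ make it at most $-cx^{-\theta/2}\le-c$. It\^o's formula with localization gives $\E\int_0^\infty\1_{\{0<X_s\le1\}}ds\le Cx_0^{\theta/2}$. Also $\PP(X_s>1)\le x_0$, and $\PP(X_s>0)$ is non-increasing in $s$. So for small $x_0$ the event $\Omega'=\{X_{1/4}=0\}$ has probability at least $7/8$.

Put $\ell=\delta^{1/\theta}$, so that $\delta^{1/\alpha}=\ell^{1-\eta}$. By \eqref{symbol}, the variable $\delta^{-1/\alpha}Z_\delta$ has a density bounded uniformly in $n$. Hence
\[
\E_{t_k}\big[(\ell/|Y_{t_{k+1}}|)^{1/2}\big]\le C(\ell/|Y_{t_k}|)^{\eta/2}.
\]
By Jensen's inequality, the numbers $u_k=\E(\ell/|Y_{t_k}|)^{1/2}$ satisfy $u_{k+1}\le Cu_k^\eta$. They are therefore bounded uniformly in $k$ and $n$. Choose $c_0>0$ with $\PP(|Y_{t_k}|<c_0\ell)\le1/8$ for all $k$ and $n$.

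Apply Step 1 with $\vartheta=\theta$ and any $R\in[c_0\ell,1/2]$. Let $n\ge4$ and $s\in[1/2,1]$. Suppose that $\Omega'$ occurs, $|Y_\us|\ge R$ and $b(Y_\us)=0$. Then $\E_\us|Y_s-Y_\us|\le C|Y_\us|^\eta\ell^{1-\eta}\le C|Y_\us|$, so $d_s\le C|Y_\us|$ with conditional probability at least $1/2$. If moreover $|Y_\us|\le c_1$ for a small constant $c_1$, this implies $d_s\le|Y_\us|^\eta=|H_s|\le1$. Then \eqref{Glow} gives $G_s\ge c\lambda(|Y_\us|/d_s)^{\alpha\eta}\ge c\lambda$. Therefore
\begin{equation}\label{deg}
\lambda\int_{1/2}^1\PP\big(\Omega',\ R\le|Y_\us|\le c_1,\ b(Y_\us)=0\big)\,ds\le Ce_n,
\end{equation}
with $c_1$ and $C$ independent of $R$. On the other hand, for large $n$,
\begin{equation}\label{half}
\PP(\Omega',\ c_0\ell\le|Y_\us|\le c_1)\ge\tfrac34-e_n/c_1\ge\tfrac12.
\end{equation}
For $b=0$ and $R=c_0\ell$ we obtain $e_n\ge c\lambda$, which is (iii).

\emph{Step 6: Proof of {\rm(iv)}.} Suppose that $e_n\le M\ell^{1-\theta}$ along a subsequence. Take $R=M'\ell$, with $M'$ so large that the integral in \eqref{deg} is at most $1/8$. Since $b=0$ on $[0,\infty)$, \eqref{half} gives
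\[
\int_{1/2}^1\PP\big(Y_\us\le-c_0\ell\ \text{ or }\ c_0\ell\le Y_\us\le M'\ell\big)\,ds\ge\tfrac18.
\]
From a point of $[c_0\ell,M'\ell]$, the next step ends below $-c_0\ell$ if $\delta^{-1/\alpha}$ times the increment of $Z$ is below $-(M'+c_0)/c_0^\eta$. The probability of this is bounded below uniformly in $n$. Indeed, for a small fixed $t$, the step has no jump larger than $t\delta^{1/\alpha}$ with probability at least $\exp(-Kt^{-\alpha})$. Given this event, the rescaled increment has mean at most $-ct^{1-\alpha}$ and variance at most $Ct^{2-\alpha}$.

Thus $\int_0^1\PP(Y_\us\le-c_0\ell)\,ds$ is bounded below along the subsequence. By \eqref{kick}, so is $e_n/\ell^\rho$. This contradicts $e_n\le M\ell^{1-\theta}$, because $\rho<1-\theta$.
\end{proof}

\section{Optimality of the rate and an example}\label{sec:opt}

We call a rate \emph{exact} for a class of equations if $e_n$ is at most a constant times this rate for every equation in the class, and at least a positive constant times this rate, for all large $n$, for one of them. Theorems \ref{thm:general}, \ref{thm:stable} and \ref{thm:lower} give the following.

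\begin{Cor}
Fix $\nu$ satisfying Assumption \ref{S} and exponents with $\gamma\wedge\eta<1$, and consider the equations satisfying Assumption \ref{A} for some $K$.
\begin{itemize}
\item[(i)] If $\gamma=1/2$ or $\eta=1-1/\alpha$, the exact rate is $1/\log n$.
\item[(ii)] If $p_*>0$ and $\theta\le2(1-\gamma)$, the exact rate is $n^{-p_*}=n^{-(\gamma-1/2)}$.
\item[(iii)] If $p_*>0$ and $\rho\ge p_*/(1+p_*)$, the exact rate for the equations that also satisfy \eqref{bH} is $n^{-p_*}$. This covers every $\rho\ge1/3$.
\item[(iv)] If $p_*=(1-\theta)/\theta>0$, the condition in {\rm(iii)} reads $\rho\ge1-\theta$, and the rate $n^{-p_*}$ fails for every smaller $\rho$.
\end{itemize}
\end{Cor}

\begin{Eg}
Take a tempered $3/2$-stable process, a Lipschitz drift and $\gamma=0.95$. For $\eta=1/2$, the exponent \eqref{pFL} is $1/10$ and the optimal one is $1/3$. For $\eta=2/3$, they are $2/9$ and $5/12$. Without tempering, the optimal exponents are the same, whereas \cite[Theorem 2.10]{FL} requires $\gamma<3/4$.
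\end{Eg}

Two cases with $2(1-\gamma)<\theta<1$ remain open. First, if $\rho<p_*/(1+p_*)$, we only know that the optimal exponent lies between $\max\{\rho/(1-\rho),(1-\theta)/2\}$ and $p_*$. Second, we do not know whether Theorem \ref{thm:stable} holds for every $\nu$ satisfying Assumption \ref{A}(v). We also stress that the lower bounds concern the Euler--Maruyama scheme, and say nothing about other methods.

\section{Appendix}

\subsection{Moment estimates}
In this subsection and the next, Assumption \ref{A} is in force.

\begin{Lem}\label{lem:noise}
Let $S$ be a bounded stopping time, let $u\le1$ be $\F_S$-measurable, and let $H,H'$ be locally bounded predictable processes. Put
\[
D_W=\sup_{t\le u}\Big|\int_S^{S+t}H\,dW\Big|,\qquad D_Z=\sup_{t\le u}\Big|\int_S^{S+t}H'\,dZ\Big|,\qquad H^*=\sup_{(S,S+u]}\big(|H|\vee|H'|\big).
\]
Then $\E_S[D_W+D_Z]\le C\sqrt u\,\E_SH^*$. If $H^*\le1$, then $\E_SD_Z\le Cu^{1/\alpha}$, and $D=u+D_W+D_Z$ satisfies $\E_S[D\wedge D^2]\le Cu$.
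\end{Lem}

\begin{proof}
A locally square integrable martingale $M$ with $M_0=0$ satisfies $\E\sup|M|\le3\E\langle M\rangle_\infty^{1/2}$. This bounds $\E_SD_W$. Splitting the jumps at a level $a>0$, it also gives
\[
\E_SD_Z\le\Big\{3\Big(u\int_{z\le a}z^2\nu(dz)\Big)^{1/2}+2u\int_{z>a}z\,\nu(dz)\Big\}\E_SH^*.
\]
By Assumption \ref{A}(v), the choices $a=1$ and $a=u^{1/\alpha}$ prove the first two claims. If $H^*\le1$, splitting at $a=1$ gives $D\le D'+D''$, where $D',D''\ge0$ and $\E_S[D'^2+D'']\le Cu$. Finally, $D\wedge D^2\le4D'^2+2D''$.
\end{proof}

\begin{Lem}\label{lem:mom}
For every bounded grid-valued stopping time $S$ and every $u\le1$,
\[
\E_S\sup_{t\le u}\big(|Y_{S+t}-Y_S|+W_1(\pi_{S+t},\pi_S)\big)\le C\Lambda_S\sqrt u.
\]
In particular, $\E_S\sup_{t\le1}\Lambda_{S+t}\le C\Lambda_S$. Moreover, $\E\sup_{t\le1}|X_t|\le C$.
\end{Lem}

\begin{proof}
Let $a^i(u)=\E_S\sup_{t\le u}|Y^i_{S+t}-Y^i_S|$, which is finite because only finitely many steps are involved. Let $\bar a$ be the average of the $a^i$. For $u<u'\le1$, Lemma \ref{lem:noise} and linear growth give
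\[
a^i(u')\le a^i(u)+C\sqrt{u'-u}\,\big(\Lambda^i_S+a^i(u')+\bar a(u')\big).
\]
The average of the $\Lambda^j_S$ is at most $2\Lambda^i_S$. So $a=a^i+\bar a$ satisfies $a(u')\le a(u)+C\sqrt{u'-u}\,(\Lambda^i_S+a(u'))$. Iterating over a fixed number of short intervals gives $a(1)\le C\Lambda^i_S$. The case $u=0$ then gives $a(u')\le C\Lambda^i_S\sqrt{u'}$, and the $W_1$ term is bounded by $\bar a$. For $X$, use the same argument with $S=0$, stopped when $\max_i|X^i-\xi^i|$ exceeds a large level, and let the level tend to infinity.
\end{proof}

\subsection{The Yamada--Watanabe technique with a moving width}\label{app:YW}

\begin{proof}[Proof of Lemma \ref{lem:YW}]
Let $\phi$ be the convolution of $|\cdot|$ with a smooth even probability density supported in $[-1,1]$, and put $\phi_\eps(y)=\eps\phi(y/\eps)$. This function is even and convex. It satisfies $\phi_\eps(y)\ge|y|$, with equality for $|y|\ge\eps$, and
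\[
\phi_\eps(0)\le\eps,\qquad0\le\partial_\eps\phi_\eps\le1,\qquad|\phi_\eps'(y)|\le1\wedge\frac{C|y|}\eps,\qquad\phi_\eps''(y)\le\frac C\eps\1_{\{|y|\le\eps\}}.
\]
The remainder $T_\eps(y,u)=\phi_\eps(y+u)-\phi_\eps(y)-u\phi_\eps'(y)$ is convex in $u$, and
\begin{equation}\label{taylor}
0\le T_\eps(y,u)\le C\Big(|u|\wedge\frac{u^2}{\eps\vee|y|}\Big).
\end{equation}
To get $|y|$ in the denominator, use Taylor's formula if $|u|\le|y|/2$, and $T_\eps\le2|u|$ otherwise.

Apply It\^o's formula to $\phi_{\eps_t}(\Delta_t)$. At a common jump, change $\Delta$ first and $\eps$ second. The changes of $\eps$ then contribute at most its positive variation. What remains is a local martingale and three time integrals, whose integrands we now bound. We write $\eps=\eps_s$.

The drift of $\Delta$ is
\[
\big[b(X_s,\mu_s)-b(X_s,\pi_\us)\big]+K(X_s-Y_\us)-\big[v_s(X_s)-v_s(Y_\us)\big].
\]
The product $-\phi'_\eps(\Delta_s)[v_s(X_s)-v_s(Y_\us)]$ can be positive only if $X_s$ lies between $Y_\us$ and $Y_s$. In that case the monotonicity of $v_s$ gives $|\Delta_s|\,|v_s(X_s)-v_s(Y_\us)|\le B_s$. So the drift term is at most
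\[
K\big(W_1(\mu_s,\pi_\us)+|\Delta_s|+|Y_s-Y_\us|\big)+CB_s/\eps.
\]

The Brownian term is at most $CD^\sigma_s(\eps)^2/\eps$.

For the jump term, write $h(X_s)-h(Y_\us)=H_1+H_2$, where $H_1=(h(X_s)-h(Y_s))\1_{\{|\Delta_s|>\eps\}}$ and $|H_2|\le D^h_s(\eps)$. By convexity, it suffices to bound $\int T_\eps(\Delta_s,2H_jz)\,\nu(dz)$ for $j=1,2$. For $j=2$, \eqref{taylor} gives $C\eps\Psi(2|H_2|/\eps)\le CQ_s(\eps)$. For $j=1$, the integrand vanishes if $H_1\Delta_s\ge0$. Otherwise $|H_1|\le K|\Delta_s|$ by (iv), and \eqref{taylor} gives $C|\Delta_s|\Psi(2K)$.

Finally, $W_1(\mu_s,\pi_\us)\le N^{-1}\sum_j|\Delta^j_s|+W_1(\pi_s,\pi_\us)$. Localization, Fatou's lemma and Lemma \ref{lem:mom} yield
\[
\E|\Delta^i_t|\le C\int_0^t\max_j\E|\Delta^j_s|\,ds+Cn^{-1/2}+CA,\qquad t<1.
\]
This extends to $t=1$, where almost surely there is no jump. Gronwall's lemma completes the proof.
\end{proof}

\subsection{An occupation estimate for the scheme}
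Under Assumption \ref{S}, the jumps $z\le1/(2K|u|)$ give
\begin{equation}\label{symbol}
\int(1-\cos uz)\,\nu(dz)\ge c|u|^\alpha,\qquad|u|\ge1/2.
\end{equation}
The same constant works for every rescaled process $\tau^{-1/\alpha}Z_{\tau t}$ with $\tau\le1$.

In the next lemma $Y$ is a scheme with step $1/m$. Thus $y_k=Y_{k/m}$ and, on the $k$th step,
\[
dY_t=\beta_k\,dt+\sigma(y_k)\,dW_t+h(y_k)\,dZ_t,
\]
where $\beta_k$ is $\F_{k/m}$-measurable. Let $T=\kappa/m\le1$ be a stopping time with values in this grid, and let $\m=m^{-1}\E\sum_{k<\kappa}\delta_{y_k}$.

\begin{Lem}\label{lem:occ}
Let Assumptions \ref{A}{\rm(iii)} and \ref{S} hold, with $\gamma>1/2$ and $\theta<1$. Suppose that $|\sigma(0)|+|h(0)|\le K'$, and that $|y_k|\le1$ and $|\beta_k|\le K'$ for $k<\kappa$. Suppose also that one of the following holds:
\begin{itemize}
\item[(a)] $|\sigma|+|h|\ge1$ on $[-1,1]$;
\item[(b)] there is a fixed $\iota\in\{-1,1\}$ with $\iota\beta_k\ge1$ for all $k<\kappa$.
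\end{itemize}
Then $\m([x-\ell,x+\ell])\le C\ell$ for all $x\in\R$ and $\ell\ge w:=m^{-1/2}$, where $C$ depends only on $K,K',\alpha,\gamma,\eta$.
\end{Lem}

\begin{proof}
Redefine $\sigma$ and $h$ outside $[-1,1]$ by extending them continuously as constants. This does not affect $Y$ before $T$. They are now bounded, and hence also H\"older with exponents $1/2$ and $1-1/\alpha$. We must bound the finite number
\[
U=\sup_{x\in\R,\ \ell\ge w}\ell^{-1}\m([x-\ell,x+\ell]).
\]
Write $\jb y=(1+y^2)^{1/2}$ and, in this proof, $\ut=\lfloor mt\rfloor/m$. Given $x$ and $\ell\ge w$, put $\hat y_t=(Y_t-x)/\ell$. The set $\{y:\ell\jb{(y-x)/\ell}\le a\}$ has $\m$-measure at most $1\wedge Ua$ for every $a>0$. Therefore
\begin{equation}\label{Ubounds}
\frac1\ell\E\int_0^T\jb{\hat y_\ut}^{-q}dt\le CU\quad(q>1),\qquad\E\int_0^T(\ell\jb{\hat y_\ut})^{-q}dt\le CU^q\quad(0\le q<1).
\end{equation}

\emph{Step 1: Generator bounds.} Put
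\[
\mathcal J_aF(y)=\int\big(F(y+az)-F(y)-azF'(y)\big)\nu(dz),\qquad\LL_{\beta,s,a}F=\beta F'+\tfrac12s^2F''+\mathcal J_aF.
\]
Since $g\le K$,
\begin{equation}\label{J0}
|\mathcal J_aF(y)|\le K|a|^\alpha\int_\R|F(y+u)-F(y)-uF'(y)|\,|u|^{-1-\alpha}du.
\end{equation}
Suppose that $|F|+|F'|+|F''|\le\jb\cdot^{-q}$ with $1<q\le1+\alpha$. Then
\begin{equation}\label{J1}
|\mathcal J_aF(y)|\le C|a|^\alpha\jb y^{-q},\qquad|\mathcal J_aF-\mathcal J_{a'}F|\le C|a-a'|(|a|+|a'|)^{\alpha-1}.
\end{equation}
For the first bound, split \eqref{J0} at $|u|=1$ and use $\jb\cdot^{-q}*\jb\cdot^{-1-\alpha}\le C\jb\cdot^{-q}$. The second follows from $|\partial_a\mathcal J_aF|\le\int z(2\wedge|a|z)\,\nu(dz)\le C|a|^{\alpha-1}$.

In particular, $|\LL_{\beta,s,a}\jb\cdot^{-q}|\le C(|\beta|+s^2+|a|^\alpha)\jb\cdot^{-q}$. By Gronwall's lemma, the L\'evy process $L$ with this generator satisfies
\begin{equation}\label{weight}
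c\jb y^{-q}\le\E\jb{y+L_t}^{-q}\le C\jb y^{-q}\qquad\text{as long as }t(|\beta|+s^2+|a|^\alpha)\text{ is bounded.}
\end{equation}
On the $k$th step, $\hat y$ has the generator $\LL_t=\LL_{\beta_k/\ell,\,\sigma(y_k)/\ell,\,h(y_k)/\ell}$. If $w\le\ell\le1$, then \eqref{weight} applies, and on $\{t<T\}$,
\begin{equation}\label{onestep}
c\jb{\hat y_\ut}^{-q}\le\E_\ut\jb{\hat y_t}^{-q}\le C\jb{\hat y_\ut}^{-q}\qquad(1<q\le1+\alpha).
\end{equation}

\emph{Step 2: Smoothing.} Fix a real even Schwartz function $\chi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put
\[
u_x(\ell)=\frac1\ell\E\int_0^T\chi\Big(\frac{Y_t-x}\ell\Big)dt.
\]
Let $\chi_0>0$ be a Schwartz function with Fourier support in $[-1,1]$. Since $\E_\ut|Y_t-Y_\ut|\le Cw$ on $\{t<T\}$, and $\chi_0=\chi_0*\chi$, we have
\[
\frac{\m([x-w,x+w])}w\le\frac Cw\E\int_0^T\chi_0\Big(\frac{Y_t-x}w\Big)dt\le C\sup_{x'}|u_{x'}(w)|.
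\]
Covering longer intervals by short ones gives
\begin{equation}\label{Uu}
U\le C\sup_x|u_x(w)|.
\end{equation}
Now fix $x$ and write $\sigma_0=\sigma(x)$ and $h_0=h(x)$. The strength of the noise at scale $\ell$, relative to a unit drift, is
\[
\omega(\ell)=\sigma_0^2\ell^{-1}+|h_0|^\alpha\ell^{1-\alpha}.
\]
It satisfies $\omega(R\ell)\le R^{1-\alpha}\omega(\ell)$ for $R\ge1$.

\emph{Step 3: Scales where the noise dominates.} We claim that, for some fixed $\epsilon>0$,
\begin{equation}\label{high}
|u_x(\ell)-u_x(2\ell)|\le C(1+U)\,\omega^{-\epsilon}\qquad\text{if }w\le\ell\le1\text{ and }\omega:=\omega(\ell)\ge2.
\end{equation}
The left-hand side equals $\ell^{-1}|\E\int_0^T\psi(\hat y_t)dt|$, where $\psi=\chi-\frac12\chi(\cdot/2)$ has Fourier support in $\{1/2\le|u|\le2\}$.

Let $P_t$ be the semigroup generated by $\mathcal A=(\ell/\omega)\LL_{0,\sigma_0/\ell,h_0/\ell}$. Either $\sigma_0^2/\ell\ge\omega/2$, or $|h_0/\ell|^\alpha\ge\omega/(2\ell)\ge1$. By \eqref{symbol}, in both cases the symbol of $\mathcal A$ has real part at most $-c$ on the Fourier support of $\psi$. Hence $\|P_t\psi^{(j)}\|_\infty\le Ce^{-ct}$ for $j\le2$. Applying \eqref{weight} to the process with generator $\mathcal A$, divided by $1+t$, we also get
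\[
|P_t\psi^{(j)}(y)|\le C\jb{y/(1+t)}^{-1-\alpha}\le C(1+t)^3\jb y^{-1-\alpha}.
\]
Fix $q\in(2,1+\alpha)$. A geometric mean of these two bounds shows that $F=-\int_0^\infty P_t\psi\,dt$ satisfies
\[
\mathcal AF=\psi,\qquad|F|+|F'|+|F''|\le C\jb\cdot^{-q}.
\]
With $\vartheta=1-2/q$, a geometric mean of the two bounds in \eqref{J1} gives
\[
|\mathcal J_aF-\mathcal J_{a'}F|(y)\le C|a-a'|^\vartheta(|a|+|a'|)^{\alpha-\vartheta}\jb y^{-2}.
\]
H\"older continuity and the definition of $\omega$ give
\[
|\sigma(Y_\ut)^2-\sigma_0^2|\le C\ell\omega^{1/2}\jb{\hat y_\ut},\qquad|h(Y_\ut)-h_0|\le C(\ell\jb{\hat y_\ut})^{1-1/\alpha},\qquad|h_0|\le\omega^{1/\alpha}\ell^{1-1/\alpha}.
\]
Together with $|\beta_k|\le K'$, these estimates yield, for $t<T$,
\[
\Big|\frac\ell\omega\LL_tF-\psi\Big|(\hat y_t)\le C\omega^{-1/2}\jb{\hat y_\ut}\jb{\hat y_t}^{-q}+C\omega^{-\vartheta/\alpha}\jb{\hat y_\ut}^{\alpha-1}\jb{\hat y_t}^{-2}.
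\]
By \eqref{onestep}, the conditional mean of the right-hand side is at most $C\omega^{-\epsilon}\jb{\hat y_\ut}^{-q'}$, where $\epsilon=\vartheta/\alpha<1/2$ and $q'=(q-1)\wedge(3-\alpha)>1$. By It\^o's formula, $|\E\int_0^T\LL_tF(\hat y_t)dt|\le2\|F\|_\infty$. Now \eqref{high} follows from \eqref{Ubounds}.

\emph{Step 4: The remaining scales.} Let $A\ge2$ and $\vartheta_0=\theta\vee(2-2\gamma)<1$. We claim that
\begin{equation}\label{low}
|u_x(\ell_0)|\le C_A(1+U^{\vartheta_0})\qquad\text{if }\ell_0\ge w,\text{ and }\omega(\ell_0)\le A\text{ or }\ell_0\ge1.
\end{equation}
Since $|u_x(\ell_0)|\le C/\ell_0$, this is clear when $\ell_0$ is bounded below in terms of $A$. That settles case (a), where $\omega(\ell)\ge c\ell^{1-\alpha}$ for $\ell\le1$.

In case (b), work at the scale $\ell=R\ell_0$, where $R\ge1$ depends on $A$ and is chosen below. We may assume $\ell<1$. Let $F(y)=\iota\int_0^y\jb u^{-\alpha}du$. This function is bounded, and $|F''|\le C\jb\cdot^{-1-\alpha}$. Splitting \eqref{J0} at $|u|=\jb y/2$ gives $|\mathcal J_aF(y)|\le C|a|^\alpha\jb y^{-\alpha}$. Hence, by \eqref{onestep} and Assumption \ref{A}(iii), for $t<T$,
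\begin{align*}
\E_\ut\LL_tF(\hat y_t)&\ge\frac c\ell\jb{\hat y_\ut}^{-\alpha}-C\sigma(Y_\ut)^2(\ell\jb{\hat y_\ut})^{-2}-C|h(Y_\ut)|^\alpha(\ell\jb{\hat y_\ut})^{-\alpha}\\
&\ge\frac{c-C\omega(\ell)}\ell\jb{\hat y_\ut}^{-\alpha}-C(\ell\jb{\hat y_\ut})^{2\gamma-2}-C(\ell\jb{\hat y_\ut})^{-\theta}.
\end{align*}
Choose $R$ so that $C\omega(\ell)\le CR^{1-\alpha}A\le c/2$. It\^o's formula and \eqref{Ubounds} then give
\[
\frac1\ell\E\int_0^T\jb{\hat y_\ut}^{-\alpha}dt\le C(1+U^{\vartheta_0}).
\]
Since $|\chi(Ry)|\le C\jb y^{-\alpha}$, this and \eqref{onestep} prove \eqref{low}.

\emph{Step 5: Conclusion.} Let $\ell_0$ be the first of the scales $w,2w,4w,\dots$ with $\omega(\ell_0)\le A$ or $\ell_0\ge1$. At the earlier scales \eqref{high} applies, and the values of $\omega^{-\epsilon}$ sum geometrically to at most $CA^{-\epsilon}$. With \eqref{low} and \eqref{Uu}, we obtain
\[
U\le C_A(1+U^{\vartheta_0})+CA^{-\epsilon}(1+U),
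\]
where the last constant $C$ does not depend on $A$. Choose $A$ with $CA^{-\epsilon}\le1/2$. Since $U$ is finite and $\vartheta_0<1$, it follows that $U\le C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} M. T. Barlow, One-dimensional stochastic differential equations with no strong solution, \emph{J. London Math. Soc.} 26 (1982), 335--347.

\bibitem{EMY} S. Ellinger, T. M\"uller-Gronbach and L. Yaroslavtseva, Sharp lower error bounds for strong approximation of SDEs with a drift coefficient of H\"older or Sobolev regularity using a Weierstra{\ss} scale, arXiv:2504.20728.

\bibitem{FL} N. Frikha and L. Li, Well-posedness and approximation of some one-dimensional L\'evy-driven non-linear SDEs, \emph{Stochastic Process. Appl.} 132 (2021), 76--107. Statements are quoted from the arXiv version.

\bibitem{FuLi} Z. Fu and Z. Li, Stochastic equations of non-negative processes with jumps, \emph{Stochastic Process. Appl.} 120 (2010), 306--330.

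\bibitem{GR} I. Gy\"ongy and M. R\'asonyi, A note on Euler approximations for SDEs with H\"older continuous diffusion coefficients, \emph{Stochastic Process. Appl.} 121 (2011), 2189--2200.

\bibitem{HJ} M. Hefter and A. Jentzen, On arbitrarily slow convergence rates for strong numerical approximations of Cox--Ingersoll--Ross processes and squared Bessel processes, \emph{Finance Stoch.} 23 (2019), 139--172.

\bibitem{Le} K. L\^e, A stochastic sewing lemma and applications, \emph{Electron. J. Probab.} 25 (2020), paper 38.

\bibitem{LL} L. Li and G. Liu, A positivity preserving numerical scheme for the alpha-CEV process, arXiv:2103.13002.

\bibitem{LT} L. Li and D. Taguchi, On the Euler--Maruyama scheme for spectrally one-sided L\'evy driven SDEs with H\"older continuous coefficients, \emph{Statist. Probab. Lett.} 146 (2019), 15--26.

\bibitem{LM} Z. Li and L. Mytnik, Strong solutions for stochastic differential equations with jumps, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 1055--1067.

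\bibitem{MN} A. Mickel and A. Neuenkirch, On the convergence order of the Euler scheme for scalar SDEs with H\"older-type diffusion coefficients, arXiv:2307.11448.

\bibitem{NS} T. Nakagawa and R. Suzuki, Pathwise stability for one-dimensional SDEs driven by Brownian motion and a symmetric stable process, arXiv:2608.17540.

\bibitem{NT} H.-L. Ngo and D. Taguchi, Strong rate of convergence for the Euler--Maruyama approximation of stochastic differential equations with irregular coefficients, \emph{Math. Comp.} 85 (2016), 1793--1819.

\bibitem{Pr} P. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2005.

\bibitem{YW} T. Yamada and S. Watanabe, On the uniqueness of solutions of stochastic differential equations, \emph{J. Math. Kyoto Univ.} 11 (1971), 155--167.

\bibitem{Yan} L. Yan, The Euler scheme with irregular coefficients, \emph{Ann. Probab.} 30 (2002), 1172--1194.

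\end{thebibliography}

\end{document}
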